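\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,tikz}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{statement}{Statement}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemmadefinition}[proposition]{Lemma-Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wtop}{W_{sl(N)}^{\mathrm{top}}}

\begin{document}
\title{Lie Algebras, Four Colors, and a Count of Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Bar-Natan's statement about $sl(2)$ and $sl(N)$
is equivalent to the Four Color Theorem. A count of crossings replaces
Whitney's theorem on flips, and a product of Pauli matrices replaces the
sign analysis in Penrose's formula.
\end{abstract}

\maketitle
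\tableofcontents

\section{Introduction}

A Lie algebra of matrices turns trivalent graphs into numbers, in the
following way. Let $L$ be $sl(N)$ or $gl(N)$ over $\mathbb C$, with the
metric $\tr(xy)$, and put
\[ f(x,y,z)=\tr\bigl(x[y,z]\bigr)=\tr(xyz)-\tr(xzy). \]
Let $G$ be a finite trivalent graph with $v$ vertices and $e=3v/2$ edges;
loops and multiple edges are allowed. Suppose that $G$ is \emph{oriented},
meaning that the three half-edges at each vertex are cyclically ordered.
Take dual bases $\{x_a\}$ and $\{x^a\}$ of $L$. For each edge choose an
index $a$, and write $x_a$ on one half of the edge and $x^a$ on the other.
Evaluate $f$ at each vertex, reading the three matrices in their cyclic
order, multiply over the vertices, and sum over all choices of indices.
The result is $W_L(G)$.

This number is well defined, because $f$ is cyclically invariant and
$\sum_a x_a\otimes x^a$ is symmetric and independent of the basis. Since
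$f$ is alternating, reversing the order at one vertex changes only the
sign of $W_L(G)$.

\begin{lemmadefinition}\label{degree} (Proved in section~\ref{slN}.)
For connected $G$, the function $N\mapsto W_{sl(N)}(G)$ is a polynomial of
degree at most $v/2+2$. Its coefficient of $N^{v/2+2}$ is denoted
$\Wtop(G)$.
\end{lemmadefinition}

Bar-Natan~\cite{BN} proposed the following comparison between small and
large $N$.

\begin{statement}\label{statement}
Every connected oriented trivalent graph $G$ with $W_{sl(2)}(G)=0$ also
has $\Wtop(G)=0$.
\end{statement}

\begin{theorem}[Bar-Natan]
Statement~\ref{statement} is equivalent to the Four Color Theorem.
\end{theorem}

We reprove this theorem, together with the two exact counts behind it. A
\emph{bridge} is an edge that lies on no cycle; for connected trivalent
graphs, having no bridge is what~\cite{BN} calls being 2-connected.
Embeddings in the oriented sphere are counted up to orientation-preserving
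homeomorphisms of the sphere. A \emph{4-coloring} of an embedded graph
gives each region of its complement one of four colors, so that the two
sides of every edge get different colors.

\begin{proposition}\label{slNprop}
Let $G$ be a connected oriented trivalent graph. If $G$ has a bridge, then
$\Wtop(G)=0$. If it has none, then $|\Wtop(G)|$ is the number of its
embeddings in the oriented sphere.
\end{proposition}

\begin{proposition}[Penrose~\cite{Pe}]\label{sl2prop}
For an oriented trivalent graph $G$ embedded in the sphere,
\[ |W_{sl(2)}(G)|=2^{v/2-2}\cdot\#\{\text{4-colorings of }G\}. \]
\end{proposition}

These are proved in sections~\ref{slN} and~\ref{sl2}, and the theorem
follows at once. By the first, $\Wtop(G)\ne0$ exactly when $G$ is
bridgeless and planar. By the second, such a $G$ has $W_{sl(2)}(G)\neq0$
exactly when it has a 4-coloring, in whichever way it is embedded. So
statement~\ref{statement} says that every connected bridgeless trivalent
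graph in the sphere has a 4-coloring, and this is a standard form of the
Four Color Theorem.\footnote{The dual of such a graph is planar and has no
loops. Conversely, a simple planar graph with at least three vertices
extends to a triangulation, whose dual is connected, bridgeless and
trivalent.}

In both propositions the difficulty is to rule out cancellation in a
signed sum. For the first, \cite{BN} invokes Whitney's theorem~\cite{Wh}
that any two spherical embeddings of a 2-connected graph are joined by a
sequence of flips. We compare two embeddings directly, by drawing the faces
of one in the sphere of the other and counting crossings
(lemma~\ref{even}). For the second, \cite{BN} passes to $so(3)$, rescales
the metric, and compares the signs of edge colorings by splitting edges
into two families of circles. We stay in $sl(2)$ and write a matrix in each
region, after which every vertex contributes the same number, $4$. Beyond
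elementary facts about surfaces, only the Jordan curve theorem is used.

\subsection{Acknowledgement of earlier work}
The division into two propositions and formula~\eqref{expansion} are taken
from~\cite{BN}; the formula is a case of 't~Hooft's double line
expansion~\cite{tH}. The same polynomial is studied by Baldridge and
McCarty~\cite{BM}, and the criterion for $\Wtop(G)\ne0$ is also the
trivalent case of a theorem of McPhail-Snyder and
Miller~\cite[Theorem~7.15]{MM}.

Removing signs by means of the parity of crossings is an old device. It
appears in Kauffman's argument for proposition~\ref{sl2prop}, as reproduced
in~\cite{BN}, and in the theory of the Penrose polynomial of a plane graph
(Jaeger~\cite{Ja}, Aigner~\cite{Ai}; see also Kauffman, Silver and
Williams~\cite[section~5]{KSW}). The point of lemma~\ref{even} is that this
device also makes Whitney's theorem unnecessary. In section~\ref{sl2},
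lemma~\ref{tait} is Tait's~\cite{Ta}, and the use of Pauli matrices is a
variant of Kauffman's idea~\cite{Ka} of controlling the signs of cross
products by the associativity of the quaternions. No result of these papers
is assumed below.

\section{Evaluating $W_{sl(N)}$}\label{slN}

In this section $G$ is connected. For a set $S$ of vertices, let $G^S$ be
$G$ with the cyclic orders reversed on $S$. Thicken $G^S$ to an oriented
surface $T_S$: take an oriented disk for each vertex, with the half-edges
leaving it counterclockwise in the order of $G^S$, and attach a band for
each edge, respecting the orientations. Let $b(S)$ be the number of
boundary circles of $T_S$. We claim that
\begin{equation}\label{expansion}
  W_{sl(N)}(G)=\sum_S(-1)^{|S|}N^{b(S)}.
\end{equation}

We may compute in $gl(N)$, which is the orthogonal sum of $sl(N)$ and the
scalars, since $f$ vanishes when an argument is scalar. Expand the product
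of the vertex factors $\tr(xyz)-\tr(xzy)$, and let $S$ be the set of
vertices at which the second term is taken. Apart from the overall sign
$(-1)^{|S|}$, each vertex now contributes the trace of its three matrices
multiplied in the order of $G^S$.

Use the basis of matrix units, in which $E_{ji}$ is dual to $E_{ij}$. Read
$E_{ij}$ on a half-edge as writing $i$ and $j$ on the two sides of its
band, in counterclockwise order around the disk. Then $E_{ji}$ on the other
half writes the same indices on the same sides. The trace
$\tr(E_{ij}E_{kl}E_{mn})=\delta_{jk}\delta_{lm}\delta_{ni}$ is $1$ if the
indices agree along the three free boundary arcs of the disk, and is $0$
otherwise. So the sum over indices counts the ways of giving one index to
each boundary circle of $T_S$. This proves~\eqref{expansion}.

Capping the boundary circles with disks gives a closed connected oriented
surface $\Sigma_S$, of Euler characteristic $b(S)-v/2$. Hence
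$b(S)\le v/2+2$, which proves lemma-definition~\ref{degree}. Equality holds
exactly when $\Sigma_S$ is a sphere, and we then call $S$
\emph{spherical}. Thus
\begin{equation}\label{top}
  \Wtop(G)=\sum_{S\text{ spherical}}(-1)^{|S|}.
\end{equation}
The spherical sets are in bijection with the embeddings of $G$ in the
oriented sphere. Indeed, the counterclockwise orders of an embedding are
those of $G^S$ for a unique $S$, and since its regions are disks, the
embedding is the inclusion $G\subset\Sigma_S$.

\begin{lemma}\label{even}
Let $G$ be bridgeless and embedded in the sphere, with every vertex
oriented counterclockwise. Then every spherical set $S$ has even size.
\end{lemma}

\begin{proof}
Take a thin neighborhood of $G$ in the given sphere, and put a half twist
in each of the three bands leaving each vertex of $S$, as in
figure~\ref{twist}. This surface is $T_S$: give the disks of $S$ the
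orientation opposite to that of the sphere, and the half twists make the
orientations match along every band. We have thus drawn the boundary
circles of $T_S$ in the given sphere with exactly $3|S|$ crossings, each
between the two sides of a band.

The two sides of a band belong to different circles. For its edge lies on a
cycle of $G$, and in the sphere $\Sigma_S$ this cycle separates the cap on
one side of the band from the cap on the other. So the circles are drawn as
simple closed curves. By the Jordan curve theorem any two of them cross an
even number of times, and therefore $3|S|$ is even.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\foreach \t in {30,150,270}{\foreach \s in {-1,1}{
  \draw[rotate=\t] (0.0866,0.15*\s) -- (1.2,0.15*\s);
  \draw[xshift=5cm,rotate=\t] (0.0866,0.15*\s) -- (0.45,0.15*\s)
     -- (0.85,-0.15*\s) -- (1.2,-0.15*\s);}}
\node at (0,-1.6) {a vertex outside $S$};
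\node at (5,-1.6) {a vertex in $S$};
\end{tikzpicture}
\caption{Each vertex of $S$ accounts for three crossings.}\label{twist}
\end{figure}

\begin{proof}[Proof of proposition~\ref{slNprop}]
Suppose that $G$ has a bridge. Cut it, and carry out the summation on one
side. The result is a linear functional on $sl(N)$, which is invariant
under conjugation because $f$ and the metric are. It therefore vanishes on
$[sl(N),sl(N)]=sl(N)$, and $W_{sl(N)}(G)=0$ for all $N$.

Suppose that $G$ has no bridge. If it has no embedding in the sphere, the
sum~\eqref{top} is empty. Otherwise choose one, and reorient the vertices
counterclockwise; this affects only the sign of $\Wtop(G)$. By
lemma~\ref{even}, every term of~\eqref{top} is now $+1$.
\end{proof}

\begin{remark}
The variants of statement~\ref{statement} mentioned in~\cite{BN} follow as
well, though the theorem does not need them. Replacing $sl(N)$ by $gl(N)$
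changes nothing, and replacing $sl(2)$ by the isomorphic $so(3)$ only
rescales the metric. Now let $L\subset gl(N)$ be $so(N)$ or $sp(N)$. It is
the fixed algebra of the isometric involutive automorphism
$\theta(x)=-J^{-1}x^TJ$, where $J$ is the identity or the standard
symplectic matrix. Inserting the projection $(1+\theta)/2$ on every edge
expresses $W_L(G)$ as the average, over the $2^e$ sets $A$ of edges, of the
$gl(N)$ sum with $\theta$ inserted along $A$. If $A$ is one of the
$2^{v-1}$ edge cuts (including the empty one), $\theta$ is absorbed by the
vertices on one side of the cut, and the sum is $W_{gl(N)}(G)$. For any
other $A$, the transpositions twist the bands along $A$ and make every
$T_S$ non-orientable. It then has at most $v/2+1$ boundary circles, each
contributing $\pm N$. So the coefficient of $N^{v/2+2}$ in $W_L(G)$ is
$2^{-v/2-1}\Wtop(G)$.
\end{remark}

\section{Evaluating $W_{sl(2)}$}\label{sl2}

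Let $G$ be embedded in the sphere. As before, we may assume that all its
vertices are oriented counterclockwise. Take the four colors to be the
elements of $H=(\mathbb Z/2)^2$, and use them to index the identity and the
Pauli matrices:
\[
 \sigma_{00}=I,\qquad
 \sigma_{10}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \sigma_{01}=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
 \sigma_{11}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $\sigma_a^2=I$, and $\sigma_a\sigma_b$ is a nonzero multiple of
$\sigma_{a+b}$. For distinct $a,b,c\in H$ we have
$\sigma_a\sigma_b\sigma_c=\pm i\sigma_{a+b+c}$, and so
\begin{equation}\label{pauli}
  f(\sigma_a\sigma_b,\ \sigma_b\sigma_c,\ \sigma_c\sigma_a)
  =\tr I-\tr\bigl((\sigma_a\sigma_b\sigma_c)^2\bigr)=4.
\end{equation}

The $\sigma_a$ with $a\ne0$ form a basis of $sl(2)$, with dual basis
$\sigma_a/2$. Hence $2^eW_{sl(2)}(G)$ is a sum over the labelings $\lambda$
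of the edges by $H\setminus\{0\}$. The term of $\lambda$ is the product of
the values of $f$ at the vertices, when an edge labeled $a$ carries
$\sigma_a$ on both halves. Since $f$ is alternating, this term vanishes
unless the three labels at each vertex are distinct. Call such a $\lambda$
a \emph{Tait labeling}.

\begin{lemma}[Tait~\cite{Ta}]\label{tait}
Labeling each edge by the sum of the colors on its two sides defines a
four-to-one map from the 4-colorings onto the Tait labelings.
\end{lemma}

\begin{proof}
The colors $a,b,c$ around a vertex are distinct, so $a+b$, $b+c$, $c+a$
are distinct and nonzero. Conversely, fix a Tait labeling and one of the
two coordinates of $H$. The edges on which this coordinate is $1$ form
disjoint circles, since every vertex meets two of them. By the Jordan curve
theorem, there are exactly two functions from the regions to $\mathbb Z/2$
that change across these edges and no others. The two coordinates together
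give four colorings, and in each the two sides of an edge differ, because
no label is $0$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{sl2prop}]
Fix a Tait labeling and a 4-coloring that induces it. If a half-edge is
preceded by the color $a$ and followed by the color $b$, going
counterclockwise around its vertex, replace its matrix $\sigma_{a+b}$ by
$\sigma_a\sigma_b$. The other half of the edge receives
$\sigma_b\sigma_a=(\sigma_a\sigma_b)^{-1}$. So the two halves have been
multiplied by reciprocal scalars, and the term of the labeling is
unchanged. But now every vertex contributes $4$, by~\eqref{pauli}. With
lemma~\ref{tait}, this gives
\[
  W_{sl(2)}(G)=2^{-3v/2}\cdot4^v\cdot\#\{\text{Tait labelings}\}
  =2^{v/2-2}\cdot\#\{\text{4-colorings of }G\}.\qedhere
\]
\end{proof}

\end{document}
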